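\documentclass[11pt]{article}
\usepackage{times,fullpage,enumitem,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\J}{\mathcal{J}}
\allowdisplaybreaks

\begin{document}

\title{Online Non-preemptive Scheduling with Rejections\\ for All Flow-time Objectives at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Online non-preemptive schedulers have no useful worst-case guarantee for flow-time, even on faster machines. Constant ratios become possible when an $\epsilon$-fraction of the jobs may be rejected. The algorithms known in this model are each designed for one objective.

This paper shows that one algorithm serves all the objectives that depend monotonically on the distribution of flow-times. It is deterministic, uses no extra speed, and is not told the objective. It is $O(1/\epsilon^2)$-competitive simultaneously for every weighted $\ell_p$-norm, $1\le p\le\infty$, and for every symmetric norm, and this ratio is optimal.

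The algorithm also competes on every percentile. For every $\tau$, the weight of its jobs with flow-time above $C\tau$ is at most $K$ times the weight of the jobs with flow-time above $\tau$ in any offline schedule, where $C$ and $K$ depend only on $\epsilon$. A second algorithm attains the optimal value $K=\Theta(1/\epsilon)$.

These results hold on unrelated machines and in every environment whose schedules can be thinned, shifted and concatenated, such as job shops and networks. On unrelated machines we also give a polynomial-time version, which is $O(1/\epsilon^3)$-competitive for all norms against an adversary that may preempt and migrate jobs.
\end{abstract}

\section{Introduction}

A scheduler is judged by the \emph{flow-times} of its jobs, the times they spend in the system. There is no agreement on how to summarize these numbers. The average measures efficiency, the maximum guards against starvation, and service agreements are usually written in terms of percentiles. One would like a scheduler that is good by all these measures and that does not preempt jobs.

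In the classical online model, even the average is out of reach without preemption~\cite{KTW99,GSYZ25}, and faster machines do not help~\cite{LTST16}. The \emph{rejection model} of Choudhury, Das, Garg and Kumar~\cite{CDGK15} lets the algorithm drop an $\epsilon$-fraction of the jobs. Lucarelli, Moseley, Thang, Srivastav and Trystram~\cite{LMTST18a} proved that this alone yields a constant ratio for non-preemptive total flow-time on unrelated machines. Their motivating question was how the power of rejection compares with that of resource augmentation. Later papers added weights~\cite{LMTST18b,GKL18} or changed the objective~\cite{LMTST19}, each with a new algorithm.

How far does rejection go? We show that it controls the whole distribution of flow-times, and that the structure of the machines plays no role in this.

\subsection{Models, Problems and Contribution}

\paragraph{Environments}
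Time is discrete. A finite set $\J$ of jobs arrives online. Job $j$ has a release time $r_j\ge0$ and a weight $w_j>0$, and $w(S)$ denotes the total weight of a set $S$. On \emph{unrelated machines}, $j$ needs $p_{ij}\ge1$ consecutive time units on a machine $i$ chosen by the scheduler. We use very little of this structure.

A \emph{timetable} is a feasible way of executing a set of jobs, disregarding release times. It gives each of its jobs an interval with integer endpoints, from the job's first start to its completion. The length of this interval, the \emph{span} of the job, is at least $1$.

\begin{definition}
An \emph{environment} is a family of timetables in which every single job has a timetable and the following hold.
\begin{enumerate}[label=(E\arabic*),topsep=3pt,itemsep=0pt]
\item Deleting jobs from a timetable leaves a timetable.
\item Shifting a timetable by an integer gives a timetable.
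\item If two timetables have no job in common and the first ends no later than the second begins, then their union is a timetable.
\end{enumerate}
\end{definition}

Examples are unrelated machines, job shops, jobs that are task graphs, jobs that need several machines or resources at once, and packets or coflows in a network.

An online algorithm knows the released jobs and their timetables. Our algorithms make only three kinds of moves. When no job is in progress, they may start a timetable of released jobs that have never been started. They may abandon the current timetable, which rejects the jobs in progress and frees the system. They may also reject a job that has not been started. Thus no job is ever paused or restarted.

An \emph{$\epsilon$-rejection algorithm} has, at every time, rejected at most an $\epsilon$-fraction of the weight released so far. As in~\cite{GKL18}, the flow-time $F_j$ is the time from $r_j$ until $j$ is completed or rejected. So rejected jobs count in our upper bounds.

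An \emph{offline schedule} is a timetable for any subset of $\J$ in which no job starts before its release. We write $F^*_j$ for its flow-times, with $F^*_j=\infty$ for the jobs that it omits. A \emph{cost function} is a non-decreasing $g:[0,\infty)\to[0,\infty)$, and $g(\infty)=\sup g$.

\paragraph{Minimization of All Functions of Flow-time}
Our main result is the following. All hidden constants are absolute.

\begin{theorem}\label{thm:main}
For every $0<\epsilon<1$ there are a deterministic $\epsilon$-rejection algorithm and numbers $C=O(1/\epsilon^2)$ and $K=O(1/\epsilon^2)$ such that, in every environment and for every offline schedule,
\begin{enumerate}[label=(\roman*),topsep=3pt,itemsep=2pt]
\item $\sum_j w_j\,g(F_j/C)\le\sum_j w_j\,g(F_j^*)$ for every convex cost function $g$ with $g(0)=0$, and
\item $w\{j:F_j>C\tau\}\le K\cdot w\{j:F_j^*>\tau\}$ for every $\tau\ge0$.
\end{enumerate}
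\end{theorem}

By (i) with $g(x)=x^p$, the algorithm is $C$-competitive for $(\sum_jw_jF_j^p)^{1/p}$ for all $p\ge1$, and hence for the maximum flow-time. For unit weights, take $g(x)=\max\{x-\tau,0\}$, where $\tau$ is the $k$-th largest value of $F^*$. This shows that the sum of the $k$ largest flow-times is within a factor $C$ of the offline sum, for every $k$. By Ky Fan's dominance theorem~\cite{Fan51}, $\|F\|\le C\|F^*\|$ follows for every monotone symmetric norm.

Part (ii) needs no convexity. Integrating it over $\tau$ gives $\sum_jw_jg(F_j/C)\le K\sum_jw_jg(F^*_j)$ for \emph{every} cost function. It also says that the $(1-K\delta)$-quantile of the algorithm's flow-times is at most $C$ times the best $(1-\delta)$-quantile attainable offline, for all $\delta<1/K$ at once. This holds even if the offline schedule discards the remaining jobs.

The algorithm groups jobs by windows of release times. It closes a window once it can see, in hindsight, how to run nearly all its jobs in slightly less time than they took to arrive. A window that stays open for long proves that many of its jobs are slow in every schedule. This evidence is too weak if most of the weight arrives just before the window closes. We repair it with an account, through which new jobs pay for closing old windows. Finally, a batch that is kept waiting by a running batch \emph{loses} priority, so that it does not pass its delay on to later jobs.

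\paragraph{Minimization of the Weight of Late Jobs}
The factor $K$ measures how many more jobs miss a response-time target. It can be reduced at the price of a larger $C$.

\begin{theorem}\label{thm:tail}
For every $0<\epsilon<1$ there is a deterministic $\epsilon$-rejection algorithm that satisfies (ii), in every environment, with $K=O(1/\epsilon)$ and $C=O(1/\epsilon^3)$.
\end{theorem}

The next lemma shows that $C$ in Theorem~\ref{thm:main}(i) and $K$ in Theorem~\ref{thm:tail} are optimal up to constant factors. Its instances refine the familiar one in which short jobs arrive just after a long job has started~\cite{KTW99,LMTST18a}.

\begin{lemma}\label{lem:LB}
Let $\epsilon\le1/16$. Consider any deterministic non-preemptive $\epsilon$-rejection algorithm on a single machine, and count rejected jobs with flow-time $0$. If it satisfies (ii) with a finite $C$, then $K\ge1/(2\epsilon)$. If it satisfies (i) for $g(x)=x$, then $C=\Omega(1/\epsilon^2)$.
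\end{lemma}
\begin{proof}
Let $n=\lfloor1/(2\epsilon)\rfloor$ and use unit weights. Release a job of length greater than $\max\{C,1\}\cdot n$. One step after it starts, release $n$ jobs of length $1$. Since $\epsilon(n+1)<1$, nothing can be rejected, so all $n+1$ flow-times exceed $Cn$. Offline, the long job goes last and is the only one with flow-time above $n$. Hence $K\ge n+1$.

For the second claim let $Q=\lfloor1/(8\epsilon)\rfloor\ge2$ and $S=Q^2$. At time $0$ release a job $A$ of length $S$ and weight $1$, and let $t_A$ be its start time. At $t_A+1$ release a job $B$ of length $S$ and weight $Q$. Neither can be rejected yet, so $B$ starts at some time $t_B\ge t_A+S$. At each of the times $t_B+1,\dots,t_B+QS$ release a job of length $1$ and weight $1$.

While $B$ runs, the released weight is at most $2Q^2$, so $B$ cannot be rejected. The total weight is at most $2QS$, so at most $S/4$ unit jobs are ever rejected. At every integer time in $[t_B+S,t_B+QS)$, at least $S$ unit jobs have been released and not completed, and at least $3S/4$ of them are never rejected. The algorithm therefore pays at least $\frac34(Q-1)S^2\ge\frac38Q^5$.

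Offline, run $B$ and the unit jobs upon release, at cost $2QS$. If $t_A\ge S$, run $A$ at time $0$. Otherwise, if $t_B\ge t_A+2S$, run it right after $B$. In the remaining case $t_B<3S$, and we run $A$ last. In each case $A$ completes by time $3QS$, so the total cost is at most $5Q^3$.
\end{proof}

\paragraph{Polynomial Time on Unrelated Machines}
The algorithms above solve offline subproblems exactly. On unrelated machines a linear program suffices, and it allows a stronger adversary.

\begin{theorem}\label{thm:poly}
On unrelated machines there is a deterministic polynomial-time $\epsilon$-rejection algorithm that satisfies (i) and (ii) with $C=O(1/\epsilon^3)$ and $K=O(1/\epsilon^2)$, even if the offline schedule may preempt and migrate jobs.
\end{theorem}

\subsection{Related Work}

For non-preemptive scheduling on unrelated machines, \cite{LTST16} combined rejection with speed augmentation. With rejection alone, \cite{LMTST18a} obtained the ratio $O(1/\epsilon^2)$ for total flow-time, and \cite{LMTST18b,GKL18} obtained $O(1/\epsilon^3)$ for total weighted flow-time. Theorem~\ref{thm:poly} attains the latter ratio for all norms at once. With preemption and restricted assignment, \cite{CDGK15} gave the ratio $O(1/\epsilon^4)$ for $\max_jw_jF_j$, and \cite{CDK15} gave $1/\epsilon^{O(1)}$ for a weighted $\ell_p$-norm. The objective $\max_jw_jF_j$ was treated non-preemptively on related machines in~\cite{LMTST19}. We know of no earlier algorithm in the rejection model with a guarantee for all norms simultaneously, or for percentiles.

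Our results do not subsume all of these. Most of the earlier algorithms assign a job to a machine upon arrival, and ours do not. Also, our weights measure the size of a set of jobs, so $\max_jw_jF_j$ is not among our objectives.

Simultaneous guarantees are known with preemption \emph{and} extra speed, on a single machine or on identical machines. See~\cite{BP03,GGKT08} for norms. Highest Density First with speed $2+\epsilon$ is competitive for all cost functions on one machine~\cite{IMP14}, and speed $3+\epsilon$ suffices for all convex ones on identical machines~\cite{FIKM13}. On unrelated machines, the algorithms of~\cite{IM11,AGK12} for $\ell_p$-norms depend on $p$, and so do their ratios. General preemptive environments have been studied for weighted flow-time with extra speed, under the name of polytope scheduling~\cite{IKM18,JLZ26}.

We borrow several ideas. Batching with an offline subroutine goes back to~\cite{SWW95,HSSW97} for completion times, and \cite{ABFGK17} used it for maximum flow-time with extra speed. Removing a cheap strip from a schedule is the shifting technique~\cite{HM85}. Rejecting a running job once enough weight has arrived behind it is due to~\cite{LTST16}. The use of rejection to imitate extra speed appears in~\cite{CDGK15,LMTST18a,GKL18}.

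\section{Minimize All Functions of Flow-time}\label{sec:main}

\paragraph{Formulation}
Throughout, $q$ is the smallest power of two with $q\ge11/\epsilon$, and $\J[a,b)$ is the set of jobs released in $[a,b)$. A \emph{scale} is a number $u\in\{1,2,4,\dots\}$.

The algorithm calls an offline subroutine, the \emph{planner}. Given a time $s$ and a scale $u$, the planner returns an integer \emph{cut} $c\in[s+2qu,s+3qu)$, a \emph{plan} for the \emph{batch} $B=\J[s,c)$, and a \emph{cost} $\kappa$. In this section a plan is a timetable inside $[0,c-s-u)$ for a subset $P\subseteq B$. If $\ell_j$ denotes the span of $j$ in the plan, the cost is
\[
\kappa=w(B\setminus P)+\frac1{qu}\sum_{j\in P}w_j\ell_j .
\]
The \emph{excess} of the answer is $\kappa-5w(B)/q$. Our planner tries the $q$ cuts $s+(2q+i)u$, $0\le i<q$, and all their plans. It returns an answer of minimum excess.

The offline schedule enters the analysis only through the following property.

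\begin{definition}
For each job $j$, let $\varphi_j(u)\ge0$ be a non-increasing function of $u>0$. A planner is \emph{valid for $\varphi$} if, for all $s$ and $u$, the excess of its answer is at most
\[
\sum_{j\in\J[s,s+3qu)}w_j\varphi_j(u)\;-\;\frac1q\,w(\J[s,s+2qu)).
\]
\end{definition}

For numbers $G_j\in[1,\infty]$, define $\varphi^G_j(u)=3\min\{3,G_j/(qu)\}$ if $G_j>u$, and $\varphi^G_j(u)=0$ otherwise.

\begin{lemma}\label{lem:planner}
For every offline schedule, the planner above is valid for $\varphi^G$ with $G_j=F^*_j$.
\end{lemma}
\begin{proof}
Let $\Phi=\sum_{j\in\J[s,s+3qu)}w_j\varphi^G_j(u)$. For a cut $c$, call a job of $\J[s,c)$ \emph{overdue} if the offline schedule does not complete it by time $c+u$. Keep only the jobs of $\J[s,c)$ that are not overdue. They form a timetable inside $[s,c+u)$, with spans $\ell_j\le\min\{F_j^*,3qu\}$.

Consider the $q$ strips $[s+2iu,s+2(i+1)u)$, $0\le i<q$. Job $j$ meets at most $2+\ell_j/(2u)$ of them. So some strip meets jobs of total weight at most $\sum_jw_j(2/q+\ell_j/(2qu))$. Delete these jobs and move everything after the strip $2u$ steps earlier. By (E1)--(E3), the result is a plan after a shift. Its cost is at most
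\[
w(\text{overdue})+\sum_{j\text{ not overdue}}w_j\Bigl(\frac2q+\frac{3\ell_j}{2qu}\Bigr)
\le w(\text{overdue})+\frac4q\,w(\J[s,c))+\frac\Phi2 .
\]
Here we used $\ell_j\le u$ when $F^*_j\le u$, and $3\ell_j/(2qu)\le\varphi^G_j(u)/2$ otherwise.

A job with $F_j^*\le u$ is never overdue. Any other job is overdue only if $r_j<c<r_j+F^*_j-u$. This holds for at most a fraction $\min\{1,F^*_j/(qu)\}\le\varphi_j^G(u)/3$ of the $q$ cuts. Hence some cut has $w(\text{overdue})\le\Phi/3$, and its plan has excess at most $\Phi-w(\J[s,c))/q$.
\end{proof}

\paragraph{The Algorithm}
We define a batching policy, a scheduling policy and a rejection policy.

The \emph{batching policy} keeps a queue and an account, both initially empty. An arriving job $j$ joins the queue and deposits $w_j/q$. At time $t$, the \emph{start} of a non-empty queue is its earliest release time $s$, and its \emph{age} is $t-s$. After the arrivals at $t$, the algorithm makes \emph{attempts} as long as the age is at least $6q$. An attempt calls the planner on $(s,u)$, where $u$ is the scale with
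\[
6qu\le t-s<12qu .
\]
If the excess is larger than the balance of the account, the attempt \emph{fails}, and no further attempt is made at time $t$. Otherwise the positive part of the excess is withdrawn, and the batch leaves the queue and is \emph{issued}.

The queue always consists of all jobs released since its start, and no job leaves it at its own release time. Every job leaves it eventually. Indeed, apply Lemma~\ref{lem:planner} to a schedule that completes all jobs: the excess is negative once $u$ is large.

Number the batches $B_1,B_2,\dots$ in order of issue. Batch $k$ has start $s_k$, scale $u_k$, cut $c_k$, cost $\kappa_k$, weight $W_k=w(B_k)$ and issue time $e_k$. The \emph{windows} $[s_k,c_k)$ are disjoint.

The \emph{scheduling policy} works in \emph{runs}. A run is devoted to one batch and lasts at least one step. At each time, after the attempts, we check whether the current run ends. If no run continues, all issued batches that are not yet \emph{active} become active. If batch $k$ becomes active at time $e_k+z_k$, it receives the \emph{rank}
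\[
d_k=\max\{u_k,\;z_k/(3q)\}.
\]
Then a run begins for an active unfinished batch of smallest rank, if there is one. A batch is \emph{issued during} a run if it is issued after the run begins and no later than it ends. Batch $k'$ is \emph{blocked by} batch $k$ if it is issued during a run of $k$ and $z_{k'}>0$.

A run of batch $k$ follows the plan from the position where the previous run of $k$ stopped, using the jobs not yet started. The run ends, and the batch is finished, when position $c_k-s_k-u_k$ is reached. The \emph{rejection policy} has two rules.
\begin{description}[topsep=3pt,itemsep=2pt]
\item[Rule 1] When a batch is issued, reject its jobs that are not in the plan.
\item[Rule 2] At a time $t$ after the beginning of a run, let $N(t)$ be the weight of the batches issued during the run so far. Let $V(t)$ be the weight of the jobs in progress, that is, those started before $t$ and not completed by $t$. If $N(t)>qV(t)$, end the run and reject these jobs.
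\end{description}

\paragraph{Analysis}
The first lemma uses only two facts about runs: those of batch $k$ last at most $c_k-s_k-u_k$ steps in total, and all jobs of a finished batch have left the system.

\begin{lemma}\label{lem:flow}
Every job $j\in B_k$ has $F_j\le45q^2d_k$.
\end{lemma}
\begin{proof}
A job rejected at issue has $F_j<12qu_k$. For the others, let $d=d_k$ and let $\gamma$ be the end of the last run of $k$. From the activation of $k$ until $\gamma$, every step belongs to a run of rank at most $d$. Let $\alpha$ be the earliest time such that this is true of every step in $[\alpha,\gamma)$.

Let $k'$ be a batch that is run in $[\alpha,\gamma)$. It became active at time $\alpha$ or later. Otherwise every step from its activation until $\alpha$ would also have rank at most $d_{k'}\le d$, contrary to the choice of $\alpha$. Hence
\[
s_{k'}>e_{k'}-12qu_{k'}\ge\alpha-z_{k'}-12qd\ge\alpha-15qd .
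\]
So the windows of all these batches lie in $[\alpha-15qd,\gamma]$. Let $T$ be the length of this interval. Since $c_{k'}-s_{k'}<3qu_{k'}$, the runs of $k'$ last at most $1-1/(3q)$ times the length of its window. Thus $T-15qd=\gamma-\alpha\le(1-1/(3q))T$, which gives $T\le45q^2d$. Job $j$ arrives and leaves within the interval.
\end{proof}

The next two lemmas concern the batching policy only. Suppose that the planner is valid for some $\varphi$, and put
\[
E_k=\J[s_k,s_k+3qu_k),\qquad H_k=\sum_{j\in E_k}w_j\varphi_j(u_k/2).
\]
Since $\varphi_j$ is non-increasing, any attempt with start $s_k$ and scale $u\in\{u_k/2,u_k\}$ satisfies
\begin{equation}\label{eq:excess}
\text{excess}\le H_k-w(\J[s_k,s_k+2qu))/q .
\end{equation}
In particular, the withdrawal for batch $k$ is at most $H_k$, and $\kappa_k\le5W_k/q+H_k$.

\begin{lemma}\label{lem:overlap}
Every job lies in at most two of the sets $E_k$.
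\end{lemma}
\begin{proof}
It suffices to show that $E_k\subseteq B_k\cup B_{k+1}$. If $j\in E_k\setminus B_k$, then $s_k+2qu_k\le s_{k+1}\le r_j<s_k+3qu_k$. Therefore $12qu_{k+1}>e_k-s_{k+1}>3qu_k$. Scales are powers of two, so $u_{k+1}\ge u_k/2$. Then $c_{k+1}\ge s_{k+1}+qu_k>r_j$, and $j\in B_{k+1}$.
\end{proof}

The following lemma is the core of the proof. It shows that batches of large scale are paid for at all scales simultaneously.

\begin{lemma}\label{lem:scales}
For every cost function $h$,
\[
\sum_kW_k\,h(u_k)\le h(4)\,w(\J)+2q\sum_kH_k\,h(8u_k).
\]
\end{lemma}
\begin{proof}
We first prove that every scale $x$ satisfies
\begin{equation}\label{eq:level}
\sum_{k:\,u_k\ge8x}W_k\le2q\sum_{k:\,u_k\ge x}H_k .
\end{equation}
Call a time \emph{high} if, after its attempts, the queue is non-empty and has age at least $6qx$. We bound two kinds of jobs separately.

\medskip\noindent\textbf{Case 1: jobs released at high times.}
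Let $t_1,\dots,t_2$ be a maximal sequence of consecutive high times. Attempts never increase the age, so all batches issued at these times have scale at least $x$. The deposits made at these times total at most the withdrawals for these batches plus the balance at the end of time $t_2$.

The last attempt at $t_2$ fails, with some start $s$ and scale $u\ge x$. Time $t_2+1$ is not high, so its first attempt succeeds. It issues a batch $k$ with $s_k=s$ and $u_k\in\{u,2u\}$. The balance at the end of $t_2$ is less than the excess of the failed attempt, which is at most $H_k$ by~\eqref{eq:excess}.

Different maximal sequences use different batches in this argument. Hence the jobs released at high times weigh at most $q\sum_{k:u_k\ge x}H_k$.

\medskip\noindent\textbf{Case 2: jobs $j\in B_k$ with $u_k\ge8x$ whose release time is not high.}
Let $s$ be the start of the queue at the end of time $r_j$. Then $r_j<s+6qx$, and every batch issued after time $r_j$ has start at least $s$.

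We claim that $k$ is the first batch issued at time $e_k$. If batch $k-1$ were issued at the same time, we would have $u_{k-1}\ge u_k\ge8x$ and $s_{k-1}\ge s$. Then $c_{k-1}\ge s+16qx>r_j$, so $j$ would belong to $B_{k-1}$.

Consequently, at the end of time $e_k-1$ the queue has start $s_k$ and age at least $6qu_k-1\ge3qu_k$. So an attempt with start $s_k$ and scale $u\in\{u_k/2,u_k\}$ failed at that time. Its excess was positive, and~\eqref{eq:excess} gives $w(\J[s_k,s_k+2qu))\le qH_k$. This set contains $j$, because $r_j<s_k+6qx$ and $2qu\ge8qx$. Thus the jobs of $B_k$ that fall under Case~2 weigh at most $qH_k$. This proves~\eqref{eq:level}.

\medskip
Finally, $h(u_k)\le h(4)+\sum_{x:\,8x\le u_k}(h(8x)-h(4x))$, where $x$ ranges over scales. Multiply~\eqref{eq:level} by $h(8x)-h(4x)$ and sum over $x$. On the right-hand side, the multipliers of each $2qH_k$ add up to at most $h(8u_k)$.
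\end{proof}

We now bound the delay that a batch causes to others.

\begin{lemma}\label{lem:block}
Let $D_k$ be the set of batches blocked by $k$. Then $z_{k'}<3qu_k$ for all $k'\in D_k$, and
\[
\sum_{k'\in D_k}W_{k'}\le qW_k,\qquad\sum_{k'\in D_k}W_{k'}z_{k'}\le q^2u_k\kappa_k .
\]
\end{lemma}
\begin{proof}
A run of $k$ lasts less than $3qu_k$ steps, which gives the first claim. At every time $t$ at which a run continues, Rule~2 ensures $N(t)\le qV(t)$. Applied at the last such time, this bounds the weight blocked by the run by $q$ times the weight of the jobs started in it. Each job is started at most once, so the second claim follows.

Now sum $N(t)\le qV(t)$ over all times at which a run of $k$ continues. A batch $k'\in D_k$ is counted $z_{k'}$ times on the left. A job $j$ of the plan is counted fewer than $\ell_j$ times on the right. Since $\sum_jw_j\ell_j\le qu_k\kappa_k$, the third claim follows.
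\end{proof}

\begin{lemma}\label{lem:total}
Suppose that the planner is valid for $\varphi^G$. Let $h$ be a cost function and $\Gamma=\sum_jw_jh(16G_j)$. Then $\sum_jw_jh\bigl(F_j/(45q^2)\bigr)$ is at most $42q^2\Gamma$. If $h$ is convex and $h(0)=0$, it is at most $37\Gamma$.
\end{lemma}
\begin{proof}
Put $X=\sum_kW_kh(u_k)$ and $Y=\sum_kH_kh(8u_k)$. Since $G_j\ge1$, Lemma~\ref{lem:scales} gives $X\le\Gamma+2qY$. By Lemma~\ref{lem:flow}, the sum to be bounded is at most $\sum_kW_kh(d_k)\le X+Z$, where
\[
Z=\sum_k\sum_{k'\in D_k}W_{k'}\,h\bigl(z_{k'}/(3q)\bigr).
\]

A job contributes to $H_k$ only if $G_j>u_k/2$, and then $\varphi_j^G(u_k/2)\,h(8u_k)\le9h(16G_j)$. By Lemma~\ref{lem:overlap}, $Y\le18\Gamma$. By Lemma~\ref{lem:block}, $Z\le qX$. Hence $X+Z\le(1+q)(1+36q)\Gamma\le42q^2\Gamma$.

Now let $h$ be convex with $h(0)=0$, so that $a\,h(y)\le h(ay)$ for $a\ge1$. For $G_j>u_k/2$ we get
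\[
\varphi^G_j(u_k/2)\,h(8u_k)\le\frac3q\cdot\frac{2G_j}{u_k}\,h(8u_k)\le\frac3q\,h(16G_j).
\]
Thus $Y\le6\Gamma/q$ and $X\le13\Gamma$. For $k'\in D_k$, convexity also gives $h(z_{k'}/(3q))\le z_{k'}h(u_k)/(3qu_k)$. By Lemma~\ref{lem:block} and $\kappa_k\le5W_k/q+H_k$,
\[
Z\le\sum_k\frac{q\kappa_k}3\,h(u_k)\le\frac53X+\frac q3Y\le24\Gamma .
\]
Hence $X+Z\le37\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a time, and let $\Omega$ be the weight released so far. The withdrawals never exceed the deposits, so the costs of the issued batches total at most $5\Omega/q+\Omega/q$. This bounds the weight rejected by Rule~1. Each batch is issued during at most one run, so Rule~2 has rejected weight at most $\Omega/q$. The total is at most $7\Omega/q\le\epsilon\Omega$.

By Lemma~\ref{lem:planner}, we may apply Lemma~\ref{lem:total} with $G=F^*$. For (i), take $h(x)=g(x/592)$. Then $37\Gamma=37\sum_jw_jg(F^*_j/37)\le\sum_jw_jg(F_j^*)$. For (ii), let $h$ be the indicator function of $x>16\tau$. Both statements follow with $C=45\cdot592\,q^2$ and $K=42q^2$.
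\end{proof}

\section{Minimize the Weight of Late Jobs}\label{sec:tail}

In Lemma~\ref{lem:total}, the factor $K$ loses $q$ once for batching and once for blocking. We remove the second loss by letting blocked jobs pay for shorter runs. The batching and scheduling policies are unchanged. The planner, the runs and the rejection policy are new.

\paragraph{Formulation}
On input $(s,u)$, the planner takes the cut $c=s+2qu$. Let $B=\J[s,c)$ and $W=w(B)$. If $u<q$, it discards all of $B$ and reports the cost $W$. Otherwise it sets $\tau_0=u/q$ and proceeds as follows.
\begin{enumerate}[topsep=3pt,itemsep=2pt]
\item Split $[s,c)$ into $q/4$ intervals of length $8u$. The one in which the least weight is released is the \emph{gap}. Discard its jobs, which weigh at most $4W/q$.
\item Call a remaining job \emph{heavy} if $w_j>W/q$, and \emph{light} otherwise. Discard each heavy job whose shortest possible span exceeds $\tau_0$.
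\item Sort the light jobs by release time and cut the sequence into \emph{groups}, closing a group as soon as its weight reaches $W/q$. There are at most $q$ groups, each of weight at most $2W/q$.
\item A \emph{tolerance} is a power of two $\tau$ with $1\le\tau\le\tau_0$. A \emph{$\tau$-cell} is the set of jobs of one group that are released in one \emph{grid interval} $[s+iq\tau,s+(i+1)q\tau)$, $i\in\mathbb Z$, provided this set is non-empty. Let $\rho$ be the difference between its latest and earliest release times. For each $\tau$-cell, fix a timetable inside $[0,\rho+\tau)$ for a subset of maximum weight. Let $\lambda(\tau)$ be the total weight left out, over all $\tau$-cells.
\end{enumerate}
The cost $\kappa$ is the discarded weight plus $\lambda(\tau_0)$.

An offline schedule executes the jobs of a $\tau$-cell that have $F_j^*\le\tau$ inside an interval of length $\rho+\tau$. Therefore
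\begin{equation}\label{eq:lambda}
\lambda(\tau)\le w\{j\in B\text{ light}:F^*_j>\tau\}.
\end{equation}
A discarded heavy job has $F^*_j>\tau_0$. Hence $\kappa\le4W/q+w\{j\in B:qF_j^*>u\}$. This also holds for $u<q$, because $F_j^*\ge1$. So the planner is valid for the functions with $\varphi_j(u)=1$ if $qF^*_j>u$ and $\varphi_j(u)=0$ otherwise. As before, every job eventually leaves the queue.

\paragraph{The Algorithm}
Discarded jobs are rejected when the batch is issued. Each remaining heavy job gets one run, in which it is executed alone with its shortest span. The light jobs are then handled one cell per run.

Before each such run, let $N$ be the weight of the batches issued during the earlier runs of this batch. The current \emph{stage} is the integer $n$ with $2^nW\le W+N<2^{n+1}W$. The current tolerance $\tau$ is the smallest one with $\lambda(\tau)\le2^nW/q$. If there is none, we use $\tau_0$ by default. The tolerance never increases, and smaller tolerances refine the cells. So the light jobs not yet handled form a union of $\tau$-cells. The run takes the first of these cells, rejects the jobs left out of its timetable, and follows the timetable for $\rho+\tau$ steps.

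Any run is abandoned as soon as the weight issued during it exceeds $q$ times the weight of its cell or heavy job. Its uncompleted jobs are then rejected.

\paragraph{Analysis}
We first check that Lemma~\ref{lem:flow} still applies.

\begin{lemma}\label{lem:length}
The runs of a batch last at most $2qu-u$ steps in total.
\end{lemma}
\begin{proof}
There are at most $q$ heavy jobs, so they take at most $q\tau_0=u$ steps. The cells that are run are consecutive in release order, and their grid intervals avoid the gap. So their values $\rho$ sum to at most $2qu-8u$.

The grid intervals of the cells run within one group are disjoint and have length at most $u$. They lie in the range of release times of the group, extended by $u$ at both ends. Over all groups, their lengths $q\tau$ therefore sum to at most $2qu+q\cdot2u$. Hence the tolerances sum to at most $4u$, and the total time is at most $2qu-3u$.
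\end{proof}

\begin{lemma}\label{lem:block2}
For $\theta\ge1$, the batches $k'$ blocked by $k$ with $z_{k'}>4q\theta$ have total weight at most $3q\cdot w\{j\in B_k:F_j^*>\theta\}$.
\end{lemma}
\begin{proof}
Only runs longer than $4q\theta$ matter. The weight blocked by one run is at most $q$ times the weight of its cell or heavy job. A heavy job with such a long run has $F^*_j>\theta$, and it blocks weight at most $qw_j$.

The run of a $\tau$-cell lasts at most $2q\tau$ steps, so it matters only if $\tau>2\theta$. Consider the last run with $\tau>2\theta$, if any, and let $n$ be its stage. The tolerance $\tau/2$ was not chosen, so~\eqref{eq:lambda} gives
\[
2^nW_k/q<\lambda(\tau/2)\le w\{j\in B_k\text{ light}:F_j^*>\theta\}.
\]
The batches issued during earlier runs of $k$ weigh less than $(2^{n+1}-1)W_k$, and this run blocks weight at most $2W_k$. The sum is at most $3\cdot2^nW_k$. Adding the bounds for heavy and light jobs proves the lemma.
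\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $\Omega$ be the weight released up to some time. The discarded jobs of batch $k$, together with those left out in default stages, weigh at most $\kappa_k$. As before, the costs total at most $6\Omega/q$. In any other stage $n$, a batch leaves out weight at most $2^nW/q$. Over all its stages this is at most $2(W+N)/q$, and over all batches it is at most $4\Omega/q$. Abandoned runs reject at most $\Omega/q$. The total is at most $11\Omega/q\le\epsilon\Omega$.

Write $R=w\{j:F^*_j>\theta\}$. We show that $w\{j:F_j>720q^3\theta\}\le7qR$. For $\theta<1$ this is trivial, as $R=w(\J)$. Let $\theta\ge1$. By Lemmas~\ref{lem:length} and~\ref{lem:flow}, a job of $B_k$ with $F_j>720q^3\theta$ has $d_k>16q\theta$. So either $z_k>4q\theta$ or $u_k>16q\theta$.

By Lemma~\ref{lem:block2}, the batches of the first kind weigh at most $3qR$. For the second kind, apply Lemma~\ref{lem:scales} to the indicator function $h$ of $x>16q\theta$. We have $h(4)=0$. If $h(8u_k)=1$, then $u_k/2>q\theta$, and so $H_k\le w\{j\in E_k:F_j^*>\theta\}$. By Lemma~\ref{lem:overlap}, the batches of the second kind weigh at most $4qR$.
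\end{proof}

\section{Minimize in Polynomial Time on Unrelated Machines}\label{sec:poly}

We use the algorithm of Section~\ref{sec:main} with a different planner. Plans and costs are defined as in that section. The offline schedule may now preempt and migrate jobs, but it runs a job on at most one machine at a time.

\paragraph{Linear Programming Formulation}
On input $(s,u)$, take the cut $c=s+2qu$ and let $B=\J[s,c)$. There is a variable $x_{ij}\ge0$ for each machine $i$ and job $j\in B$ with $p_{ij}\le u$. We solve
\[
\max\sum_{i,j}w_jx_{ij}\qquad\text{s.t.}\qquad\sum_ix_{ij}\le1\quad\forall j,\qquad\sum_jp_{ij}x_{ij}\le(2q-2)u\quad\forall i .
\]

\paragraph{The Algorithm}
We use the rounding theorem of Shmoys and Tardos~\cite{ST93}. It turns a fractional assignment of jobs to machines, in polynomial time, into an integral one with support contained in the original support and no larger linear cost. The load of each machine grows by at most the largest processing time fractionally assigned to it.

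Assign the unused fraction of each job $j$ to a dummy machine, with processing time $0$ and cost $w_j$, and apply the theorem. The jobs on real machines then weigh at least the value of the linear program, and every load is at most $2qu-u$. The plan runs the jobs of each machine consecutively.

\paragraph{Analysis}
This planner loses a factor $q$ in the flow-times that it certifies.

\begin{lemma}\label{lem:lp}
For every preemptive migratory schedule, this planner is valid for $\varphi^G$ with $G_j=qF^*_j$.
\end{lemma}
\begin{proof}
For $j\in B$ with $F^*_j\le u$, let $y_{ij}$ be the fraction of $j$ that the schedule processes on machine $i$. Since $\sum_ip_{ij}y_{ij}\le F^*_j$, the machines with $p_{ij}>u$ carry a fraction at most $F^*_j/u$ of $j$. All these jobs are processed within $[s,c+u)$, so each machine spends at most $(2q+1)u$ time on them.

Put $x_{ij}=\frac{2q-2}{2q+1}y_{ij}$ for these jobs when $p_{ij}\le u$, and $x_{ij}=0$ elsewhere. This solution is feasible, and every $j\in B$ satisfies $1-\sum_ix_{ij}\le3/(2q)+\min\{1,F^*_j/u\}$. All spans in the plan are at most $u$, so
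\[
\kappa\le\frac5{2q}\,w(B)+\sum_{j\in B}w_j\min\Bigl\{1,\frac{G_j}{qu}\Bigr\}\le\frac4q\,w(B)+\sum_{j\in B}w_j\varphi^G_j(u).
\]
The last step uses that the minimum is at most $1/q$ when $G_j\le u$. Subtracting $5w(B)/q$ gives validity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The proof of Theorem~\ref{thm:main}, with Lemma~\ref{lem:lp} in place of Lemma~\ref{lem:planner}, bounds the rejected weight and gives (i) and (ii) with $qF^*$ in place of $F^*$. Rescaling $g$ and $\tau$ multiplies $C$ by $q$.

It remains to bound the running time. Let $n=|\J|$ and $L=\max_jr_j+\sum_j\min_ip_{ij}$. Some schedule has all flow-times at most $L$, so every attempt with $u\ge qL$ succeeds. The start is always a release time, so the planner is needed for only $O(n\log(qL))$ pairs $(s,u)$. A failed attempt need not be repeated until a job arrives or the scale doubles. Every run either finishes a batch or has a batch issued during it, so there are at most $2n$ runs. Within a run, $N(t)$ and $V(t)$ change only at issues, at completions, and one step after a job starts. Hence the algorithm can be driven by polynomially many events.
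\end{proof}

\section{Conclusions}

Rejecting a small fraction of the jobs lets one non-preemptive online algorithm compete with every offline schedule on every norm and every percentile of flow-time, in any environment. The ratio $\Theta(1/\epsilon^2)$ for norms and the factor $\Theta(1/\epsilon)$ for late jobs are optimal for deterministic algorithms, but we obtain them with two different algorithms. It remains open whether one algorithm attains both, and whether $O(1/\epsilon^2)$ can be reached in polynomial time on unrelated machines. It is also open whether a guarantee like (ii) is possible when every job must be assigned to a machine upon arrival.

\end{document}
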